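\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\ch}{\mathrm{ch}}

\begin{document}

\title[Exceptional collections on nine-point blow-ups]{Fourier-Mukai transforms and exceptional collections\\ on nine-point blow-ups of the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuleshov and Orlov proved that every exceptional collection on a del Pezzo surface is part of a full exceptional collection, while Krah showed that this fails on the blow-up of the plane at ten very general points. We settle the remaining case of nine points. More generally, we show that every exceptional collection can be completed on any rational surface with $-K$ nef, $K^2=0$ and no $(-2)$-curves, and we classify the exceptional objects on these surfaces. The proof moves a collection to a Halphen surface whose index is the rank of one of its mutations, where a relative Fourier-Mukai transform reduces the problem to a del Pezzo surface of degree one.
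\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Whether an exceptional collection on a rational surface can be completed to a full one is among the oldest questions on derived categories of surfaces. It grew out of the classification of exceptional bundles on $\PP^2$ by Dr\'ezet-Le Potier \cite{DLP}, Gorodentsev-Rudakov \cite{GR} and Rudakov \cite{Rud}. Kuleshov and Orlov \cite{KO} gave a positive answer on all del Pezzo surfaces. Their theorem was later extended to collections of vector bundles on a class of weak del Pezzo surfaces \cite{Kul}, and to arbitrary collections on the Hirzebruch surface of degree two \cite{IOU}. In the other direction, Krah \cite{KrPh} found an exceptional collection that cannot be completed on the blow-up of $\PP^2$ at ten very general points. Among the blow-ups of $\PP^2$ at very general points, this leaves the case of nine points.

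In this article, we show that the answer for nine points is positive. We work over $\CC$, and call a smooth projective rational surface $X$ \emph{unnodal} if $-K_X$ is nef, $K_X^2=0$, and $X$ contains no smooth rational curve of self-intersection $-2$. Examples are the blow-up of $\PP^2$ at nine very general points, and every relatively minimal rational elliptic surface with irreducible fibers, with or without a multiple fiber.

The proof of Kuleshov and Orlov uses mutations and twists by $\omega_X$ to bring the anticanonical slopes of a collection into an interval of length $K_X^2$. This is not available when $K_X^2=0$. What we have in its place is the relative Fourier-Mukai transform of an elliptic fibration. A very general nine-point blow-up has no such fibration, but a Halphen surface does, and an exceptional collection deforms to Halphen surfaces of every sufficiently large index $m$. On such a surface, an exceptional bundle of rank exactly $m$ is the transform of a line bundle on a $(-1)$-curve. We therefore mutate the collection until one of its members has a large rank, and only then choose the surface. Writing $K(X)$ for the Grothendieck group and $\chi$ for its Euler form, we obtain the following:

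\begin{thm}[Proposition \ref{prop:sheaves}, Theorem \ref{thm:main} and Corollary \ref{cor:classes}]\label{thm:intro}
Let $X$ be an unnodal surface. Then
\begin{enumerate}
\item Every exceptional collection in $D^b(X)$ is a subcollection of a full exceptional collection.
\item Every exceptional object in $D^b(X)$ is a shift of a vector bundle or of a line bundle on a $(-1)$-curve. It is determined up to an even shift by its class in $K(X)$.
\item A class $e \in K(X)$ is the class of an exceptional object if and only if $\chi(e,e)=1$ and the rank of $e$ is coprime to $K_X\cdot c_1(e)$.
\item A sequence in $K(X)$ is the sequence of classes of an exceptional collection if and only if it is a subsequence of an exceptional basis.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:intro}
Let $X$ be the blow-up of $\PP^2$ at $n$ very general points. Then every exceptional collection in $D^b(X)$ is a subcollection of a full one if and only if $n \leq 9$.
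\end{cor}

Section \ref{sec:prelim} fixes the notation and states the results that we take from the literature. Part (2) of Theorem \ref{thm:intro} is proved in Section \ref{sec:sheaves}, by restricting to an anticanonical curve. In Section \ref{sec:transforms} we use Fourier-Mukai transforms to complete certain collections on Halphen surfaces. In Section \ref{sec:specialisation} we show that, at the level of $K(X)$, every collection is reduced to one of these. We return from $K(X)$ to $D^b(X)$ in Section \ref{sec:completing}, which finishes the proofs of Theorem \ref{thm:intro} and Corollary \ref{cor:intro}. On nine-point blow-ups that are not unnodal, we only obtain the numerical statement in Proposition \ref{prop:numerical}.

The closest earlier results on nine very general points concern collections of the maximal length twelve. Krah \cite{KrMut} proved that such a collection is full if it consists of line bundles. Borisov and Kemboi \cite{BoKe} proved that blow-ups at very general points of a smooth cubic contain no phantom categories, which gives fullness without the assumption on line bundles. These results do not produce an exceptional object in the orthogonal of a shorter collection, and to our knowledge part (1) of Theorem \ref{thm:intro} is new for shorter collections.

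Our proof uses the theorem of Kuleshov-Orlov in degree one. It also uses Krah's theorem on exceptional bases \cite{KrMut}, which builds on work of Perling \cite{Per} and Kuznetsov \cite{Kuz}. The arguments in Section \ref{sec:sheaves} are adaptations of those in \cite{Muk,KO,Kul}. The transforms are Bridgeland's \cite{Bri}, and on Halphen surfaces they were studied by Uehara \cite{Ueh}. Deforming to an elliptic surface in order to apply such a transform is a familiar method for moduli of sheaves on K3 and abelian surfaces, as in Yoshioka's work \cite{Yos}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Our surfaces}
A $(-n)$-curve means a smooth rational curve of self-intersection $-n$. An unnodal surface has Picard rank ten, so it contains a $(-1)$-curve and its canonical class is primitive. We will use the following standard facts.

\begin{lem}\label{lem:geometry}
Let $X$ be an unnodal surface.
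\begin{itemize}
\item[(i)] An integral curve $\Gamma$ with $\Gamma^2<0$ is a $(-1)$-curve. An integral curve $\Gamma$ with $K_X\cdot\Gamma=0$ is linearly equivalent to a positive multiple of $-K_X$.
\item[(ii)] The linear system $|-K_X|$ is nonempty, and its members are integral curves of arithmetic genus one.
\item[(iii)] Every divisor class $\gamma$ with $\gamma^2=K_X\cdot\gamma=-1$ is the class of a $(-1)$-curve.
\item[(iv)] Contracting any $(-1)$-curve on $X$ gives a del Pezzo surface of degree one, and $X$ is a blow-up of $\PP^2$ at nine distinct points.
\end{itemize}
\end{lem}

\begin{proof}
(i) By adjunction, $\Gamma^2=2p_a(\Gamma)-2-K_X\cdot\Gamma$. Since $-K_X$ is nef and there are no $(-2)$-curves, this gives the first claim. It also shows that $\Gamma^2\geq 0$ when $K_X\cdot \Gamma=0$, and the second claim then follows from the Hodge Index Theorem.

(ii) We have $\chi(\OO_X(-K_X))=1$ and $h^0(2K_X)=0$, so $-K_X$ is effective. Every component of an anticanonical divisor is orthogonal to $K_X$, and we apply (i).

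(iii) We have $\chi(\OO_X(\gamma))=1$, while $K_X-\gamma$ has negative degree on the nef class $-K_X$. Hence $\gamma$ is effective. By (i), we can write $\gamma=\Gamma-aK_X$ with $\Gamma$ integral, $K_X\cdot\Gamma=-1$ and $a\geq 0$. Then $-1=\Gamma^2+2a$, which forces $a=0$.

(iv) Let $\sigma: X\to Z$ contract a $(-1)$-curve $\Gamma$. Then $K_Z^2=1$, and by (i) the class $\sigma^*(-K_Z)=-K_X+\Gamma$ is positive on every integral curve other than $\Gamma$. Hence $-K_Z$ is ample, and $Z$ is a blow-up of $\PP^2$ at eight distinct points. The point $\sigma(\Gamma)$ lies on none of the eight exceptional curves, as $X$ has no $(-2)$-curves.
\end{proof}

\subsection{Exceptional collections}\label{para:collections}
An object $E\in D^b(X)$ is exceptional if $\RHom(E,E)=\CC$. An exceptional collection is a sequence $(E_1,\dots,E_k)$ of exceptional objects with $\RHom(E_j,E_i)=0$ for $j>i$, and it is full if it generates $D^b(X)$. The left and right mutations of an adjacent pair $(E,F)$ replace it by $(L_EF,E)$ and $(F,R_FE)$ respectively, where
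\[
 L_EF=\mathrm{Cone}\big(\RHom(E,F)\otimes E\to F\big), \quad R_FE=\mathrm{Cone}\big(E\to \RHom(E,F)^*\otimes F\big)[-1].
\]
They give exceptional collections that generate the same subcategory.

We call an exceptional collection \emph{completable} if it is a subcollection of a full one. By mutating the additional members to the left, we see that this happens exactly when the right orthogonal of the collection is generated by an exceptional collection. Hence completability is preserved by shifts, mutations and equivalences.

If $\sigma : X\to Z$ contracts a $(-1)$-curve $\Gamma$, then by \cite{Orl} we have the semiorthogonal decomposition
\begin{equation}\label{eq:blowup}
 D^b(X)=\langle \OO_\Gamma(-1),\, \sigma^*D^b(Z)\rangle .
\end{equation}

\subsection{The lattice $\Lambda$}
Let $T\subset(\PP^2)^9$ be the variety of ordered $9$-tuples of distinct points. For $t\in T$, we write $X_t$ for the corresponding blow-up, $\Gamma_1,\dots,\Gamma_9$ for the exceptional curves and $H$ for the pullback of a line. The \emph{standard collection}
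\[
 \big(\OO_{\Gamma_1}(-1),\dots,\OO_{\Gamma_9}(-1),\OO,\OO(H),\OO(2H)\big)
\]
is a full exceptional collection on $X_t$. Using its classes as a basis, we identify all the groups $K(X_t)$ with one lattice $\Lambda\cong\ZZ^{12}$. The Euler form $\chi$, the Chern character and the operation $e\mapsto e\otimes\omega$ on $\Lambda$ do not depend on $t$. The form $\chi$ is unimodular, so the class in $\Lambda$ of a family of perfect complexes is locally constant.

For $e\in\Lambda$, we write $r(e)$ for the rank and set
\[
 d(e)=-K\cdot c_1(e), \qquad v(e)=(r(e),d(e))\in\ZZ^2 .
\]
Since $K^2=0$, we have $v(e\otimes\omega)=v(e)$. The Riemann-Roch formula gives
\begin{align}
 \chi(e,e')-\chi(e',e)&=r(e)d(e')-r(e')d(e), \label{eq:antisym}\\
 \chi(e,e')&=-c_1(e)\cdot c_1(e') \quad\text{if } r(e)=r(e')=0. \label{eq:rankzero}
\end{align}

\subsection{Exceptional sequences}\label{para:sequences}
A sequence $(e_1,\dots,e_k)$ in $\Lambda$ is \emph{exceptional} if $\chi(e_i,e_i)=1$ and $\chi(e_j,e_i)=0$ for $j>i$. When $k=12$ its Gram matrix has determinant one, so it is a basis, called an \emph{exceptional basis}. We call a sequence \emph{extendable} if it is a subsequence of an exceptional basis. The classes of a completable collection form an extendable sequence.

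We will use three operations on exceptional sequences:
\begin{itemize}
\item[(a)] changing the sign of a member;
\item[(b)] mutating an adjacent pair $(e,e')$ to $(e'-\chi(e,e')e,\,e)$ or to $(e',\,e-\chi(e,e')e')$;
\item[(c)] the rotation $(e_1,\dots,e_k)\mapsto(e_k\otimes\omega,e_1,\dots,e_{k-1})$, or its inverse.
\end{itemize}
Each of these lifts to exceptional collections: (a) to a shift, (b) to a mutation, and (c) to the same formula on objects, which gives an exceptional collection by Serre duality.

Each of them also preserves extendability. Indeed, by mutating the other members of an exceptional basis, we can make a given subsequence its final segment, or its initial segment. The operation is then induced by the same operation on the whole basis.

\subsection{Halphen surfaces}\label{para:halphen}
Suppose the nine points of $t\in T$ lie on a smooth cubic, with strict transform $D\in|-K_{X_t}|$. If $\OO_D(D)$ has finite order $m$, we call $X_t$ a \emph{Halphen surface of index $m$}. In this case $|mD|$ is a pencil, and it defines a relatively minimal elliptic fibration $X_t\to\PP^1$ with fiber class $f=-mK_{X_t}$ \cite[Section 2]{CD}. The fiber degree of a class $e$ is $f\cdot c_1(e)=m\,d(e)$, and the smallest positive fiber degree is $m$.

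\subsection{Results from the literature}
We will use the following five results.

\begin{thm}[Kuleshov-Orlov \cite{KO}]\label{thm:KO}
Every exceptional collection on a del Pezzo surface is completable.
\end{thm}

\begin{thm}[Krah \cite{KrMut}]\label{thm:Krah}
Let $X$ be a smooth projective surface with $\chi(\OO_X)=1$ whose numerical Grothendieck group has rank at most twelve. Then any two exceptional bases of this group are related by mutations and sign changes.
\end{thm}

\begin{thm}[Bridgeland {\cite[Theorem 5.3]{Bri}}]\label{thm:Bridgeland}
Let $X\to B$ be a relatively minimal elliptic surface, and let $\lambda$ be the smallest positive fiber degree of a divisor on $X$. Let $a>0$ and $b$ be integers with $\gcd(a\lambda,b)=1$. Then there is a smooth projective surface $Y$ with an elliptic fibration over $B$, and an equivalence $\Phi: D^b(Y)\to D^b(X)$ whose kernel is a sheaf supported on $Y\times_BX$. It acts on the column vectors \textnormal{(rank, fiber degree)} by a matrix in $\mathrm{SL}_2(\ZZ)$ with second column $(a,b)$.
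\end{thm}

\begin{thm}[Atiyah \cite{Ati}, Burban-Kreu{\ss}ler \cite{BuKr}]\label{thm:BK}
Let $D$ be an integral projective curve of arithmetic genus one, and let $G$ be a perfect complex on $D$ with $\RHom(G,G)\cong\CC\oplus\CC[-1]$. Then $G$ is a shift of a stable vector bundle of coprime rank and degree, or a shift of the structure sheaf of a smooth point.
\end{thm}

\begin{lem}[Mukai's lemma \cite{Muk,KO}]\label{lem:Mukai}
Let $0\to A\to E\to B\to 0$ be an exact sequence of coherent sheaves on a smooth projective surface, with $\Hom(A,B)=0=\Ext^2(B,A)$. Then
\[
 \dim\Ext^1(E,E)\geq\dim\Ext^1(A,A)+\dim\Ext^1(B,B).
\]
\end{lem}

\section{Exceptional objects vs exceptional sheaves}\label{sec:sheaves}

Throughout this section, $X$ is an unnodal surface and $D\in|-K_X|$. We write $E|_D$ for the derived restriction of $E \in D^b(X)$. Its rank and degree are $r(E)$ and $d(E)$.

\begin{prop}\label{prop:sheaves}
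Let $E\in D^b(X)$ be an exceptional object.
\begin{itemize}
\item[(A)] The integers $r(E)$ and $d(E)$ are coprime.
\item[(B)] If $r(E)\neq 0$, then $E$ is a shift of a vector bundle. If $r(E)=0$, then $E$ is a shift of a line bundle on a $(-1)$-curve.
\item[(C)] Any exceptional object with the same class as $E$ is isomorphic to an even shift of $E$.
\end{itemize}
\end{prop}

Let us say that a coherent sheaf is \emph{supported off $D$} if its support is disjoint from $D$. Such a sheaf $A$ has rank zero, and $c_1(A)$ is a multiple of $K_X$ by Lemma \ref{lem:geometry}(i). Hence $\chi(A,A)=0$ by \eqref{eq:rankzero}, and so
\begin{equation}\label{eq:nonrigid}
 \Ext^1(A,A)\neq 0 \quad\text{for every nonzero sheaf $A$ supported off $D$.}
\end{equation}
Also, for any $G\in D^b(X)$, the triangle $G(-D)\to G\to G|_D$ and Nakayama's lemma give
\begin{equation}\label{eq:nakayama}
 H^i(G|_D)=0 \ \Longrightarrow\ H^i(G) \text{ is supported off } D.
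\end{equation}

We call a coherent sheaf $E$ on $X$ \emph{good} if it has no nonzero subsheaf supported off $D$, and $E|_D$ is a stable vector bundle or the structure sheaf of a smooth point. In this case $H^{-1}(E|_D)=0$, so $E(-D)\to E$ is injective. The sheaf $E(-D)$ is again good.

\begin{lem}\label{lem:good}
Every exceptional object $E$ is a shift of a good sheaf, and $\gcd(r(E),d(E))=1$.
\end{lem}

\begin{proof}
By Serre duality, the first term of the triangle
\[
 \RHom(E,E\otimes\omega_X)\to\RHom(E,E)\to\RHom_D(E|_D,E|_D)
\]
is $\CC[-2]$. The third term is therefore $\CC\oplus\CC[-1]$. By Theorem \ref{thm:BK}, the rank and degree of $E|_D$ are coprime, and after a shift $E|_D$ is a stable vector bundle or the structure sheaf of a smooth point.

By \eqref{eq:nakayama}, the sheaves $H^i(E)$ with $i\neq 0$ are supported off $D$. Consider the spectral sequence
\[
 E_2^{p,q}=\bigoplus_i\Ext^p(H^i(E),H^{i+q}(E))\ \Longrightarrow\ \Hom(E,E[p+q]).
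\]
It is concentrated in the columns $0\leq p\leq 2$, so the term $E_2^{1,0}$ survives and must vanish. Then \eqref{eq:nonrigid} gives $H^i(E)=0$ for $i\neq 0$, i.e.\ $E$ is a sheaf.

Let $A\subset E$ be the maximal subsheaf supported off $D$. Then $E/A$ has no nonzero subsheaf supported off $D$. Hence $\Hom(A,E/A)=0$ and
\[
\Ext^2(E/A,A)=\Hom(A,(E/A)\otimes\omega_X)^*=0.
\]
Lemma \ref{lem:Mukai} gives $\Ext^1(A,A)=0$, and so $A=0$ by \eqref{eq:nonrigid}.
\end{proof}

\begin{lem}\label{lem:injective}
Let $E$ and $F$ be good sheaves with $v(E)=v(F)$. Then every nonzero morphism $\varphi:E\to F$ is injective.
\end{lem}

\begin{proof}
By Krull's intersection theorem, a subsheaf of $F$ that lies in $F(-kD)$ for all $k$ is supported off $D$, and hence is zero. So there is a largest $k\geq 0$ such that $\varphi$ factors through a morphism $\psi:E\to F(-kD)$. Then $\psi|_D$ is a nonzero morphism between stable sheaves of the same rank and degree, so it is an isomorphism. Applying \eqref{eq:nakayama} to the cone of $\psi$, we see that $\ker\psi=\ker\varphi$ is supported off $D$. It is zero because $E$ is good.
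\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sheaves}]
Lemma \ref{lem:good} gives (A), and allows us to assume that $E$ is a good sheaf. We divide the proof of (B) into two cases.

\textbf{Suppose $r(E)=0$.} Then $E|_D$ is the structure sheaf of a point, so $c_1(E)\cdot D=1$. No associated subvariety of $E$ is contained in $D$, since $E(-D)\to E$ is injective, and none is disjoint from $D$. Hence $E$ is pure of dimension one, and is supported with multiplicity one on a single integral curve $\Gamma$. By \eqref{eq:rankzero} we have $\Gamma^2=-1$. Thus $\Gamma$ is a $(-1)$-curve, and $E$ is a line bundle on it.

\textbf{Suppose $r(E)>0$.} As the derived restriction $E|_D$ is locally free, $E$ is locally free near $D$. Its torsion subsheaf is then supported off $D$, so $E$ is torsion-free. The vector bundle $E^{**}$ is good. A nonzero morphism $E^{**}\to E^{**}(-D)$ would be injective by Lemma \ref{lem:injective}, and its determinant would be a nonzero section of $\OO_X(-r(E)D)$, which is impossible. The inclusion $\mathcal{H}om(E,E)\subset\mathcal{H}om(E^{**},E^{**})$ has zero-dimensional cokernel, so
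\[
 H^2(X,\mathcal{H}om(E,E))\cong\Hom(E^{**},E^{**}(-D))^*=0 .
\]
Since $\Ext^1(E,E)=0$, the local-to-global spectral sequence now shows that the zero-dimensional sheaf $\mathcal{E}xt^1(E,E)$ vanishes. As $E$ has homological dimension at most one, this sheaf is $\mathcal{E}xt^1(E,\OO_X)\otimes E$. Hence $E$ is locally free, which proves (B).

For (C), let $F$ be an exceptional object with the class of $E$. Two nonzero sheaves cannot have opposite classes, so after an even shift $F$ is a good sheaf. Since $\chi(E,F)=1$, either $\Hom(E,F)\neq 0$ or
\[
 0\neq\Ext^2(E,F)^*=\Hom(F,E(-D))\subset\Hom(F,E).
\]
By Lemma \ref{lem:injective}, one of $E,F$ embeds in the other. The cokernel is a sheaf of class zero, and so $E\cong F$.
\end{proof}

\begin{cor}\label{cor:rankzero}
An exceptional collection on an unnodal surface that contains an object of rank zero is completable.
\end{cor}

\begin{proof}
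By mutating the preceding members to the right, we may assume that the object of rank zero comes first. By Proposition \ref{prop:sheaves}(B), after a shift and a twist of the collection by a line bundle, this object is $\OO_\Gamma(-1)$ for a $(-1)$-curve $\Gamma$. By \eqref{eq:blowup}, the other members are pulled back from an exceptional collection on the surface $Z$ obtained by contracting $\Gamma$. Now $Z$ is a del Pezzo surface by Lemma \ref{lem:geometry}(iv), and we apply Theorem \ref{thm:KO}.
\end{proof}

\section{Transforms of exceptional collections on Halphen surfaces}\label{sec:transforms}

In this section, we describe two situations where a Fourier-Mukai transform reduces our problem to Corollary \ref{cor:rankzero}. The transform usually changes the surface, so we first check that the new surface is of the same kind.

\begin{lem}\label{lem:partner}
Let $X$ be an unnodal Halphen surface, and let $\Phi:D^b(Y)\to D^b(X)$ be an equivalence as in Theorem \ref{thm:Bridgeland}. Then $Y$ is unnodal.
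\end{lem}

\begin{proof}
The plurigenera are derived invariants \cite[Proposition 6.1]{Huy}, so those of $Y$ vanish. The group $K(Y)\cong K(X)$ is finitely generated, so $q(Y)=0$. By Castelnuovo's criterion $Y$ is rational, and $K_Y^2=0$ because $K(Y)$ has rank twelve. The relatively minimal model of $Y\to\PP^1$ also has $K^2=0$, so $Y$ is relatively minimal. By the canonical bundle formula, $K_Y$ is numerically a rational multiple of the fiber class. This multiple is negative since $Y$ contains a $(-1)$-curve. Hence $-K_Y$ is nef.

A $(-2)$-curve $\Gamma$ on $Y$ would lie in a fiber. Then $G=\Phi(\OO_\Gamma)$ would be supported on a fiber of $X$, and $c_1(G)$ would be a multiple of $K_X$ by Lemma \ref{lem:geometry}(i). This gives $\chi(G,G)=0$, whereas $\chi(\OO_\Gamma,\OO_\Gamma)=2$.
\end{proof}

\begin{prop}\label{prop:rankm}
Let $X$ be an unnodal Halphen surface of index $m$. Then every exceptional collection on $X$ that contains an object of rank $\pm m$ is completable.
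\end{prop}

\begin{proof}
After a shift, the collection contains an object $E$ with $v(E)=(m,d)$ for some $d$. By Proposition \ref{prop:sheaves}(A) we have $\gcd(m,d)=1$. We can therefore apply Theorem \ref{thm:Bridgeland} with $\lambda=m$ and $(a,b)=(1,d)$, obtaining an equivalence $\Phi:D^b(Y)\to D^b(X)$. The rank and fiber degree of $E$ are
\[
 (m,md)=m\,(a,b),
\]
so those of $\Phi^{-1}E$ are $(0,m)$. By Lemma \ref{lem:partner} and Corollary \ref{cor:rankzero}, the image of the collection under $\Phi^{-1}$ is completable. Hence so is the collection itself.
\end{proof}

The second situation is purely numerical. We do not assume that the sequence comes from an exceptional collection.

\begin{prop}\label{prop:parallel}
Let $(e_1,\dots,e_k)$ be an exceptional sequence in $\Lambda$ such that $v(e_1)$ is primitive and $v(e_i)=\pm v(e_1)$ for all $i$. Then the sequence is extendable.
\end{prop}

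\begin{proof}
After sign changes, we have $v(e_i)=(r,d)$ for all $i$, where $r>0$ or $(r,d)=(0,1)$. Let $X$ be an unnodal Halphen surface of index one, which exists by Lemma \ref{lem:density} below. If $r>0$, let $\Phi:D^b(Y)\to D^b(X)$ be given by Theorem \ref{thm:Bridgeland} with $(a,b)=(r,d)$. If $r=0$, let $Y=X$ and let $\Phi$ be the identity. In both cases $Y$ is unnodal, and the classes $e_i'=\Phi^{-1}e_i$ have rank zero and fiber degree one.

Set $\gamma_i=c_1(e_i')$. The fiber class of $Y$ is a positive integral multiple of $-K_Y$, so $K_Y\cdot\gamma_i=-1$. By \eqref{eq:rankzero} we have $\gamma_i^2=-1$ and $\gamma_i\cdot\gamma_j=0$ for $i\neq j$. Lemma \ref{lem:geometry}(iii) shows that the $\gamma_i$ are the classes of pairwise disjoint $(-1)$-curves $C_i$. A class in $K(Y)$ is determined by its rank, first Chern class and Euler characteristic, so $e_i'=[\OO_{C_i}(a_i)]$ for some integers $a_i$. The sheaves $\OO_{C_i}(a_i)$ form an exceptional collection, which is completable by Corollary \ref{cor:rankzero}. Its image under $\Phi$ is a completable collection with classes $e_1,\dots,e_k$.
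\end{proof}

\section{Constructing a Halphen specialisation}\label{sec:specialisation}

In this section, we combine the results of Section \ref{sec:transforms} to prove the numerical form of our main theorem. It holds for any nine distinct points.

\begin{prop}\label{prop:numerical}
For any $t\in T$, the classes of an exceptional collection on $X_t$ form an extendable sequence.
\end{prop}

\noindent\textbf{Key idea of proof.} The collection deforms over a Zariski open set $U\subset T$, and all the collections obtained from it by the operations of \ref{para:sequences} exist over the same set $U$. Apart from cases that we have already treated, these collections contain objects of unbounded rank. Since $U$ contains Halphen surfaces of every sufficiently large index, one of these ranks is the index of a surface in $U$.

\begin{lem}\label{lem:open}
Suppose $(e_1,\dots,e_k)$ is the sequence of classes of an exceptional collection on $X_t$. Then there is a Zariski open neighbourhood $U\subset T$ of $t$ such that, for every $u\in U$, it is the sequence of classes of an exceptional collection on $X_u$.
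\end{lem}

\begin{proof}
Let $(E_1,\dots,E_k)$ be the collection, and let $\mathcal{X}\to T$ be the smooth projective family of blow-ups. By \cite{Lie}, the perfect complexes on the fibers of $\mathcal{X}\to T$ that have no negative self-extensions form an algebraic stack locally of finite type over $T$, and the obstructions to deforming $E_i$ lie in $\Ext^2(E_i,E_i)=0$. This stack is therefore smooth over $T$ at each $E_i$. Hence all the $E_i$ extend to perfect complexes on $\mathcal{X}\times_TT'$, for some connected \'etale neighbourhood $T'$ of $t$. By semicontinuity, after shrinking $T'$ these complexes restrict to an exceptional collection on every fiber. Their classes are constant, and we let $U$ be the image of $T'$.
\end{proof}

\begin{lem}\label{lem:density}
Let $U\subset T$ be a nonempty Zariski open set. Then for every sufficiently large $m$, there is a point $u\in U$ such that $X_u$ is an unnodal Halphen surface of index $m$. There also exists an unnodal Halphen surface of index one.
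\end{lem}

\begin{proof}
Nine general points lie on a smooth cubic, so there is a smooth cubic $D$ with $U\cap D^9\neq\emptyset$. Choose a flex as the origin of $D$. For $\epsilon\in D$, set
\[
 W_\epsilon=\{(p_1,\dots,p_9)\in D^9 : p_1+\dots+p_9=\epsilon\}\cong D^8 .
\]
These are pairwise disjoint irreducible divisors in $D^9$, so all but finitely many of them meet $U$. Also, $W_0$ meets $T$. If $\epsilon$ has order $m$ and $u\in W_\epsilon\cap T$, then $X_u$ is a Halphen surface of index $m$. In particular, $-K_{X_u}$ is nef. It remains to show that $X_u$ has no $(-2)$-curves for very general $u\in W_\epsilon$.

Suppose $aH-\sum b_i\Gamma_i$ is the class of a $(-2)$-curve on $X_u$. This curve is disjoint from the strict transform of $D$. Hence $3a=\sum b_i$, and
\begin{equation}\label{eq:root}
 b_1p_1+\dots+b_9p_9=0 \quad\text{in } D.
\end{equation}
The $b_i$ are not all equal, or else the class would be a multiple of $K_{X_u}$ and have square zero. So the left-hand side of \eqref{eq:root} is not constant on $W_\epsilon$. Thus the points $u$ to be avoided lie in a countable union of proper closed subsets of $W_\epsilon$.
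\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:numerical}]
Let $\mathbf{e}=(e_1,\dots,e_k)$ be the sequence of classes, and let $U$ be as in Lemma \ref{lem:open}. By Lemma \ref{lem:density}, the sequence $\mathbf{e}$ comes from an exceptional collection on some unnodal surface. Hence each $v(e_i)$ is primitive by Proposition \ref{prop:sheaves}(A). If $r(e_1)=0$, we are done by Corollary \ref{cor:rankzero}. From now on, we assume $r(e_1)\neq 0$.

For $i\geq 2$ we have $\chi(e_i,e_1)=0$, so \eqref{eq:antisym} gives
\begin{equation}\label{eq:h}
 h_i:=\chi(e_1,e_i)=r(e_1)d(e_i)-r(e_i)d(e_1).
\end{equation}

\textbf{Suppose $h_i=0$ for all $i\geq 2$.} Then $v(e_i)=\pm v(e_1)$ for all $i$, and we are done by Proposition \ref{prop:parallel}.

\textbf{Suppose $h_j\neq 0$ for some $j\geq 2$.} Let $\Theta$ be the operation that moves the first member of a sequence to the last position by $k-1$ left mutations, and then applies the rotation of \ref{para:sequences}. Thus
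\[
 \Theta\mathbf{e}=(e_1\otimes\omega,\ e_2-h_2e_1,\ \dots,\ e_k-h_ke_1).
\]
Since $v(e_1\otimes\omega)=v(e_1)$, the formula \eqref{eq:h} shows that $\Theta\mathbf{e}$ has the same numbers $h_i$ as $\mathbf{e}$. By induction, the $j$-th member of $\Theta^n\mathbf{e}$ has rank
\[
 r(e_j)-n\,h_j\,r(e_1).
\]
The absolute value $m_n$ of this rank tends to infinity with $n$. By Lemma \ref{lem:density}, we can choose $n$ and $u\in U$ such that $X_u$ is an unnodal Halphen surface of index $m_n$.

As $u\in U$, there is an exceptional collection on $X_u$ with classes $\mathbf{e}$. Applying $\Theta^n$ to it gives an exceptional collection on $X_u$ with classes $\Theta^n\mathbf{e}$, which contains an object of rank $\pm m_n$. This collection is completable by Proposition \ref{prop:rankm}. Hence $\Theta^n\mathbf{e}$ is extendable, and so is $\mathbf{e}$ by \ref{para:sequences}.
\end{proof}

\section{Completing exceptional collections}\label{sec:completing}

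We now return to an arbitrary unnodal surface $X$. By Lemma \ref{lem:geometry}(iv), we can write $X=X_t$ for some $t\in T$ and identify $K(X)$ with $\Lambda$.

\begin{thm}\label{thm:main}
Every exceptional collection on an unnodal surface is completable.
\end{thm}

\begin{lem}\label{lem:realise}
For any $t\in T$, every exceptional basis of $\Lambda$ is the sequence of classes of a full exceptional collection on $X_t$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:Krah}, the basis is obtained from the classes of the standard collection by mutations and sign changes. We apply the corresponding mutations and shifts to the standard collection on $X_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(E_1,\dots,E_k)$ be an exceptional collection on $X$. By Proposition \ref{prop:numerical} and Lemma \ref{lem:realise}, there are a full exceptional collection $(F_1,\dots,F_{12})$ on $X$ and indices $i_1<\dots<i_k$ such that $[E_j]=[F_{i_j}]$ for all $j$. By Proposition \ref{prop:sheaves}(C), each $E_j$ is isomorphic to a shift of $F_{i_j}$. Replacing $F_{i_j}$ by $E_j$ for every $j$ gives the required full exceptional collection.
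\end{proof}

\begin{cor}\label{cor:classes}
Let $X$ be an unnodal surface.
\begin{itemize}
\item[(A)] A sequence in $K(X)$ comes from an exceptional collection on $X$ if and only if it is extendable.
\item[(B)] A class $e$ comes from an exceptional object on $X$ if and only if $\chi(e,e)=1$ and $\gcd(r(e),d(e))=1$.
\end{itemize}
\end{cor}

\begin{proof}
Part (A) follows from Proposition \ref{prop:numerical} and Lemma \ref{lem:realise}. The conditions in (B) are necessary by Proposition \ref{prop:sheaves}(A). They are sufficient by part (A) and the case $k=1$ of Proposition \ref{prop:parallel}.
\end{proof}

In particular, the sequences in $\Lambda$ that come from exceptional collections are the same for all unnodal surfaces, whether or not they have an elliptic fibration.

\begin{proof}[Proof of Corollary \ref{cor:intro}]
For $n\leq 8$ the surface is del Pezzo, and Theorem \ref{thm:KO} applies.

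For $n=9$, it suffices by Theorem \ref{thm:main} to see that $X_t$ is unnodal for very general $t$. Nine general points lie on a smooth cubic, so $-K_{X_t}$ is nef. Let $\alpha$ be a divisor class with $\alpha^2=-2$ and $K\cdot\alpha=0$. By Lemma \ref{lem:geometry}(i), it is not effective on any unnodal surface, and such surfaces exist by Lemma \ref{lem:density}. Hence $\alpha$ is effective only on a proper closed subset of $T$, and there are countably many such classes.

For $n=10$, Krah \cite{KrPh} constructed an exceptional collection of thirteen line bundles that is not full. For $n>10$, pulling it back and adding the sheaves $\OO_\Gamma(-1)$ for the further exceptional curves gives, by \eqref{eq:blowup}, an exceptional collection of length $n+3$ that is not full. These collections cannot be enlarged, since $K(X)$ has rank $n+3$.
\end{proof}

\subsection{An example}
Corollary \ref{cor:classes} does not say that exceptional objects form an exceptional collection whenever their classes form an exceptional sequence. Consider the class $e$ with rank $10$, $c_1=3H$ and $c_2=9$. Then $\ch_2(e)=-\tfrac{9}{2}$ and $d(e)=9$, while
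\[
 \chi(e,e)=r^2+2r\,\ch_2-c_1^2=100-90-9=1 .
\]
So on every unnodal surface $X_t$, there is an exceptional bundle $E$ of class $e$. The classes of $\OO_{\Gamma_1}(-1),\dots,\OO_{\Gamma_9}(-1),E$ form an exceptional sequence. If these objects formed an exceptional collection, then $E$ would be the pullback of an exceptional bundle on $\PP^2$. However, the rank of such a bundle is a Markov number \cite{Rud}, and $10$ is not one. Semiorthogonality thus cannot be read off from $\chi$, which is why the Halphen surface in Section \ref{sec:specialisation} had to be chosen inside the open set $U$.

\begin{rem}
Proposition \ref{prop:numerical} and Lemma \ref{lem:realise} hold for any nine distinct points. The proof of Theorem \ref{thm:main} uses the hypothesis on $X$ only through Proposition \ref{prop:sheaves}(C). That statement fails in the presence of a $(-2)$-curve, since the square of a spherical twist acts trivially on $K(X)$ but changes exceptional objects (see \cite{IOU}). We do not treat this case here.
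\end{rem}

\end{document}
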